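\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\operatorname{Diff}^{1}(M)}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\title[Short proofs on sensitivity and uniqueness of conjugacies]{Short proofs of the Rocha--Varandas theorems on sensitivity and uniqueness of conjugacies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
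Rocha and Varandas proved that a $C^1$-structurally stable diffeomorphism has unique conjugacies near the identity only when it is Anosov. They also proved that it is densely expansive, or sensitive to initial conditions, exactly when no orbit runs from a periodic source to a periodic sink. We give short proofs of both theorems. For uniqueness, we conjugate the diffeomorphism by the flow of an arbitrary vector field and differentiate the classical bound on the size of the conjugacy; a telescoping sum then shows that the stable and unstable spaces are complementary. For dense expansiveness, we choose points one at a time outside sets of zero volume. This second argument needs only Axiom~A.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a closed manifold is structurally stable when all its $C^1$-small perturbations are topologically conjugate to it. By the work of Robbin, Robinson and Ma\~n\'e \cite{Robbin,Robinson,Ma87}, this happens exactly when $f$ satisfies Axiom~A and strong transversality. Anosov diffeomorphisms have two further properties: they are expansive, and the conjugacy to a perturbation is the only one near the identity. The north--south map of the circle is structurally stable and has neither. One may therefore ask how much of each property survives in general.

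Rocha and Varandas answered both questions in the two main theorems of \cite{RV}. A structurally stable $f$ is expansive on a dense set if and only if it is sensitive to initial conditions, and the only obstruction is an orbit going from a periodic source to a periodic sink. Conjugacies near the identity are unique if and only if the $C^0$-centralizer of $f$ is discrete, and this holds only for Anosov diffeomorphisms. It was known earlier that expansiveness makes the centralizer discrete (Walters \cite{Wa}; see \cite{BFH} for later results on flows), and sensitivity has been described as a weak form of expansiveness by Artigue \cite[Proposition~2.5.2]{Ar}. We know of no proofs of the two theorems other than the original ones, and our aim is to give simpler ones.

In \cite{RV} the dense expansive set consists of heteroclinic points. It is built by applying the $\lambda$-lemma along chains of basic pieces, selecting suitable attractors and repellers, and distributing their periodic points among fundamental domains. We observe instead that points in different sets $W^s(x)\cap W^u(x)$ always separate, and that these sets have zero volume unless they join a source to a sink. It is then enough to pick a dense sequence with at most one point in each. Such a choice is the elementary countable case of a familiar way of producing independent sets (cf.~\cite{My}).

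For the theorem on conjugacies, \cite{RV} constructs homeomorphisms commuting with $f$. This requires an open set foliated by curves that lie in both stable and unstable leaves, a perturbation along these curves, and a proof that its equivariant extension is continuous. A separate step proves expansiveness from a condition on indices and appeals to Ma\~n\'e's theorem on expansive diffeomorphisms \cite{Ma75}. We need none of these steps. If $\phi_t$ is the flow of a vector field $X$, then $\phi_t$ conjugates $f$ to $\phi_t\circ f\circ\phi_{-t}$. When conjugacies are unique, $\phi_t$ must be the conjugacy given by the structural stability theorem, and so it obeys the bound in that theorem. At first order in $t$ this reads
\[
\|X\|\le K\,\|X-f_*X\|,
\]
and the rest of the proof is linear. The bound in question is classical, holds for every structurally stable diffeomorphism, and says nothing about uniqueness. It is recalled in the preliminaries of \cite{RV}, but is not used there for this implication.

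The linear techniques are not new. Franks \cite{Fr} and Guckenheimer \cite{Gu} linearized such bounds in order to deduce hyperbolicity from the existence of conjugacies; we do so in order to exploit their uniqueness. Testing $\id-f_*$ on vector fields concentrated along an orbit goes back to Mather \cite{Mather}. The compactness argument in Lemma~\ref{le:anosov} comes from the theory of quasi-Anosov systems \cite{SS,Ma77}, and we give it in full.

Section~\ref{sec:prelim} lists the classical results that we use, and Section~\ref{sec:statements} states the two theorems. They are proved, independently of each other, in Sections~\ref{sec:dense} and~\ref{sec:unique}. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a closed Riemannian manifold of dimension $m\ge1$ with distance $d$, and let $f\in\Diff$. We write $\Omega(f)$ for the non-wandering set and $\Per(f)$ for the set of periodic points.

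\subsubsection*{Expansiveness and sensitivity}
Consider the metric
\[
d_f(x,y)=\sup_{n\in\mathbb Z}d(f^n(x),f^n(y)).
\]
The map $f$ is \emph{densely expansive} if there are $\vep>0$ and a dense set $D\subset M$ such that $d_f(x,y)>\vep$ for all distinct $x,y\in D$. It is \emph{sensitive to initial conditions} if there is $\vep>0$ such that every neighborhood of every $x\in M$ contains a point $y$ with $d_f(x,y)>\vep$.

\subsubsection*{Axiom A diffeomorphisms}
For every $x\in M$ put
\begin{align*}
W^s(x)&=\{y\in M: d(f^n(x),f^n(y))\to0 \text{ as } n\to+\infty\},\\
E^s_x&=\{v\in T_xM: \|Df^n v\|\to0 \text{ as } n\to+\infty\}.
\end{align*}
For a compact invariant set $\Lambda$, let $W^s(\Lambda)$ be the set of $y$ with $d(f^n(y),\Lambda)\to0$ as $n\to+\infty$. Define $W^u(x)$, $E^u_x$ and $W^u(\Lambda)$ in the same way with $f^{-1}$. The set $\Lambda$ is \emph{hyperbolic} if there are $C>0$ and $0<\lambda<1$ such that, for $x\in\Lambda$ and $n\ge0$,
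\[
T_xM=E^s_x\oplus E^u_x,\qquad \|Df^n|_{E^s_x}\|\le C\lambda^n,\qquad \|Df^{-n}|_{E^u_x}\|\le C\lambda^n .
\]
The map $f$ is \emph{Anosov} if $M$ is hyperbolic, and \emph{Axiom A} if $\Omega(f)$ is hyperbolic and equals $\overline{\Per(f)}$. The following facts are standard \cite{Bowen,Robbin,Shub}.

\begin{theorem}[Spectral decomposition and stable manifolds]\label{thm:axiomA}
Let $f$ be Axiom~A.
\begin{itemize}
\item[(a)] $\Omega(f)$ is a finite disjoint union of compact invariant transitive sets, the basic pieces. On each basic piece $\Lambda$ the dimension of $E^u$ is a constant $u(\Lambda)$.
\item[(b)] The sets $W^s(\Lambda)$ of the basic pieces cover $M$, and $W^s(\Lambda)=\bigcup_{p\in\Lambda}W^s(p)$. The same holds for $W^u$.
\item[(c)] For $p$ in a basic piece $\Lambda$, the sets $W^s(p)$ and $W^u(p)$ are $C^1$-immersed Euclidean spaces of dimensions $m-u(\Lambda)$ and $u(\Lambda)$. Their tangent spaces at any of their points $x$ are $E^s_x$ and $E^u_x$, respectively.
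\item[(d)] There is $\delta>0$ with the following property. Let $p\in\Omega(f)$ and $y\in M$. If $d(f^n(p),f^n(y))\le\delta$ for all $n\ge0$, then $y\in W^s(p)$; if this holds for all $n\le0$, then $y\in W^u(p)$; if it holds for all $n\in\mathbb Z$, then $y=p$.
\end{itemize}
\end{theorem}

A \emph{trivial attractor} is an attracting periodic orbit $\Lambda$, and its \emph{basin} is $W^s(\Lambda)$. For Axiom~A maps it is the orbit of a sink, that is, of a hyperbolic periodic point with $E^u=0$. \emph{Trivial repellers} and their basins are defined using $f^{-1}$.

A basic piece $\Lambda$ with $u(\Lambda)=0$ is a trivial attractor. Indeed, any periodic orbit in $\Lambda$ is then the orbit of a sink, whose open basin contains no other periodic orbit. By density of periodic points this orbit is open in $\Lambda$, and by transitivity it equals $\Lambda$. Likewise, a basic piece with $u(\Lambda)=m$ is a trivial repeller.

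Write $\Lambda\succ\Lambda'$ if $W^u(\Lambda)\cap W^s(\Lambda')\ne\emptyset$. A \emph{chain} is a sequence $\Lambda_s\succ\dots\succ\Lambda_1$ of distinct basic pieces, and it is \emph{maximal} if it is not contained in a longer one.

\subsubsection*{Conjugacies, centralizers and structural stability}
Let $d_{C^0}$ be the uniform distance between maps of $M$, and put $|h|=d_{C^0}(h,\id)$. For homeomorphisms we have
\begin{equation}\label{eq:norm}
|h^{-1}|=|h|,\qquad |h_1\circ h_2|\le|h_1|+|h_2|,\qquad d_{C^0}(h_1,h_2)=|h_1\circ h_2^{-1}|.
\end{equation}
Let $\cH_{f,g}$ be the set of homeomorphisms $h$ of $M$ with $h\circ f=g\circ h$, and let $\cC_f$ be the set of $g\in\Diff$ for which it is non-empty. The \emph{$C^0$-centralizer} of $f$ is the group $Z^0(f)=\cH_{f,f}$. It is \emph{discrete} if there is $\vep_0>0$ such that the identity is its only element with $|h|<\vep_0$. By \eqref{eq:norm}, any two of its elements are then at least $\vep_0$ apart. The map $f$ is \emph{structurally stable} if $\cC_f$ is a $C^1$-neighborhood of $f$.

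\begin{theorem}[Ma\~n\'e, Robbin, Robinson]\label{thm:stability}
Let $f\in\Diff$ be structurally stable.
\begin{itemize}
\item[(a)] $f$ is Axiom A and satisfies strong transversality: $T_xM=E^s_x+E^u_x$ for all $x\in M$.
\item[(b)] There are $K>0$ and a $C^1$-neighborhood $\cU$ of $f$ such that every $g\in\cU$ admits some $h\in\cH_{f,g}$ with $|h|\le K\,d_{C^0}(f,g)$.
\end{itemize}
\end{theorem}

Part (a) is due to Ma\~n\'e \cite{Ma87}. That (a) implies (b) is the structural stability theorem of Robbin and Robinson \cite{Robbin,Robinson}, in the form in which it is also quoted in \cite[Section~2]{RV}. Property (b) is known as absolute structural stability \cite{Fr}.

\section{Statement of the main results}\label{sec:statements}

\subsection*{Expansiveness}
The first result is \cite[Theorem~1]{RV}, where it is stated for structurally stable diffeomorphisms. These are covered here by Theorem~\ref{thm:stability}(a).

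\begin{maintheorem}\label{thm:A}
For an Axiom A diffeomorphism $f\in\Diff$, the following conditions are equivalent:
\begin{enumerate}
\item no basin of a trivial attractor meets the basin of a trivial repeller;
\item $f$ is densely expansive;
\item $f$ is sensitive to initial conditions.
\end{enumerate}
\end{maintheorem}

The dense set built in \cite{RV} is not invariant. Ours can be made invariant; see Remark~\ref{rmk:invariant}.

\subsection*{Conjugacies and $C^0$-centralizers}
The second result is \cite[Theorem~3]{RV}.

\begin{maintheorem}\label{thm:B}
For a structurally stable $f\in\Diff$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $Z^0(f)$ is discrete;
\item[(ii)] conjugacies near the identity are unique: there is $\vep>0$ such that every $g\in\cC_f$ admits at most one $h\in\cH_{f,g}$ with $|h|<\vep$, and every $g$ sufficiently $C^1$-close to $f$ admits exactly one;
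\item[(iii)] the unstable dimension $u(\cdot)$ is constant along each maximal chain of basic pieces;
\item[(iv)] $f$ is Anosov.
\end{itemize}
\end{maintheorem}

The number $u(\Lambda)$ is written $\dim W^u(\Lambda)$ in \cite{RV}. In (ii) we have spelled out the quantifiers left implicit there. Existence can be asked only for $g$ near $f$, since $h\circ f\circ h^{-1}$ is $C^0$-close to $f$ whenever $|h|$ is small.

\section{Dense expansiveness for Axiom A diffeomorphisms}\label{sec:dense}

In this section $f$ is Axiom A and $\delta$ is the constant of Theorem~\ref{thm:axiomA}(d).

\subsection{Doubly asymptotic points}
The sets $[x]=W^s(x)\cap W^u(x)$ are the classes of an equivalence relation on $M$.

\begin{lemma}\label{le:classes}
Let $x\in M$.
\begin{itemize}
\item[(a)] If $y\notin[x]$, then $d_f(x,y)>\delta/2$.
\item[(b)] If $[x]$ does not have zero volume, then $x$ lies in the basins of a trivial attractor and of a trivial repeller.
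\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:axiomA}(b) there are $p,q\in\Omega(f)$ with $W^s(x)=W^s(p)$ and $W^u(x)=W^u(q)$. If $d_f(x,y)\le\delta/2$, then $d(f^n(p),f^n(y))\le\delta$ for all large $n$. Theorem~\ref{thm:axiomA}(d), applied to iterates of $p$ and $y$, gives $y\in W^s(p)$. In the same way $y\in W^u(q)$, which proves (a).

An immersed submanifold of dimension less than $m$ has zero volume. So in (b) both $W^s(p)$ and $W^u(q)$ have dimension $m$. The basic piece of $p$ is then a trivial attractor, and that of $q$ is a trivial repeller.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\mbox{}

\smallskip\noindent\emph{$(1)\Rightarrow(2)$.}
By Lemma~\ref{le:classes}(b), every class has zero volume. Let $U_1,U_2,\dots$ be a basis of non-empty open sets of $M$, and choose successively
\[
x_j\in U_j\setminus\big([x_1]\cup\dots\cup[x_{j-1}]\big).
\]
The set $\{x_j:j\ge1\}$ is dense, and $d_f(x_i,x_j)>\delta/2$ for $i\ne j$ by Lemma~\ref{le:classes}(a).

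\smallskip\noindent\emph{$(2)\Rightarrow(3)$.}
Every neighborhood of a point $x$ contains two points $y,z$ with $d_f(y,z)>\vep$. One of them is at $d_f$-distance more than $\vep/2$ from $x$.

\smallskip\noindent\emph{$(3)\Rightarrow(1)$.}
If $x$ is in the basin of a trivial attractor, its orbit enters an open ball around a sink on which some positive power of $f$ is a contraction. Hence $(f^n)_{n\ge0}$ is equicontinuous at $x$. If $x$ is also in the basin of a trivial repeller, the same holds for $(f^n)_{n\le0}$. Then $d_f(x,y)\to0$ as $y\to x$, and $f$ is not sensitive. \qed

\begin{remark}\label{rmk:invariant}
Under (1), the dense set can be taken invariant. Since each $f^k$, $k\ge1$, has finitely many fixed points, the set $P=\bigcup_{p,q\in\Per(f)}W^s(p)\cap W^u(q)$ is a countable union of classes. So we may choose $x_j\in U_j$ outside $P$ and outside the classes $[f^k(x_i)]$, $i<j$, $k\in\mathbb Z$. Now suppose that $f^k(x)\in[x]$ for some $x$ and some $k\ge1$. As $n\to\pm\infty$, the steps of the sequence $f^{kn}(x)$ tend to zero, so it accumulates only on the finite set of fixed points of $f^k$ and converges in each direction. Thus $x\in P$. It follows that the points $f^k(x_j)$, $j\ge1$, $k\in\mathbb Z$, lie in pairwise different classes.
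\end{remark}

\section{Conjugacies close to the identity}\label{sec:unique}

In this section $f$ is structurally stable and $K$ is the constant of Theorem~\ref{thm:stability}(b). The proof passes through the condition
\begin{equation}\label{eq:star}
E^s_x\cap E^u_x=\{0\}\quad\text{for every }x\in M. \tag{$*$}
\end{equation}

\subsection{From uniqueness to hyperbolicity}
For a continuous vector field $X$, let $\|X\|=\sup_x\|X(x)\|$, and define $f_*X$ by $(f_*X)(f(x))=Df(x)X(x)$.

\begin{lemma}\label{le:key}
Condition {\rm(ii)} of Theorem~\ref{thm:B} implies \eqref{eq:star}.
\end{lemma}

\begin{proof}
We first show that every continuous vector field $X$ satisfies
\begin{equation}\label{eq:key}
\|X\|\le K\,\|X-f_*X\|.
\end{equation}
By density we may assume that $X$ is smooth. Let $\phi_t$ be its flow and $g_t=\phi_t\circ f\circ\phi_{-t}$. As $t\to0$, we have $g_t\to f$ in the $C^1$-topology. Both $\phi_t$ and the conjugacy given by Theorem~\ref{thm:stability}(b) belong to $\cH_{f,g_t}$ and tend to the identity. By (ii) they coincide for small $t$, so
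\[
d(\phi_t(x),x)\le K\,d_{C^0}(f,g_t)\qquad\text{for all }x\in M.
\]
As $t\to0^+$, the left side is $t\|X(x)\|+o(t)$. The velocity $\partial_tg_t(y)$ is continuous in $(t,y)$ and equals $(X-f_*X)(f(y))$ at $t=0$. Hence $d_{C^0}(f,g_t)\le t\|X-f_*X\|+o(t)$, and \eqref{eq:key} follows.

Now let $v\in E^s_x\cap E^u_x$. If $x\in\Omega(f)$, then $v=0$ by hyperbolicity. Otherwise, fix $N\ge1$ and a continuous vector field $Y$ with $Y(x)=v$. Let $V$ be a neighborhood of $x$ containing no point $f^n(x)$ with $n\neq0$, and let $\beta\colon M\to[0,1]$ be continuous and supported in $V$, with $\beta(x)=1$. The field
\[
X=\sum_{n=-N}^{N-1}f_*^n(\beta Y)
\]
satisfies $X(x)=v$ and $X-f_*X=f_*^{-N}(\beta Y)-f_*^{N}(\beta Y)$. By \eqref{eq:key},
\[
\|v\|\le K\sup_{y\in V}\|Df^{-N}Y(y)\|+K\sup_{y\in V}\|Df^{N}Y(y)\|.
\]
Shrinking $V$ to $x$ gives $\|v\|\le K\|Df^{-N}v\|+K\|Df^Nv\|$. Letting $N\to\infty$ gives $v=0$.
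\end{proof}

\begin{lemma}\label{le:anosov}
If \eqref{eq:star} holds, then $f$ is Anosov.
\end{lemma}

\begin{proof}
By strong transversality, $T_xM=E^s_x\oplus E^u_x$ for all $x$. It remains to obtain uniform rates.

Suppose that a tangent vector $v$ has a bounded orbit $(Df^nv)_{n\in\mathbb Z}$. Any limit point of this orbit as $n\to\pm\infty$ is based in $\Omega(f)$ and has a bounded orbit, so it is a zero vector by hyperbolicity. Thus $v\in E^s\cap E^u$, and $v=0$. Every unit vector therefore has an iterate of norm greater than $2$. By compactness of the unit tangent bundle there is $N\ge1$ such that
\[
2\|w\|\le\max_{|j|\le N}\|Df^jw\|\qquad\text{for all }w\in TM.
\]
For $v\in E^s_x$ put $a_k=\sup_{n\ge k}\|Df^nv\|<\infty$. Taking $w=Df^nv$ with $n\ge k+N$ gives $a_{k+N}\le a_k/2$. In particular $a_0=\max_{0\le n<N}\|Df^nv\|\le C\|v\|$, with $C$ independent of $x$ and $v$. Hence $\|Df^nv\|\le C\,2^{-\lfloor n/N\rfloor}\|v\|$ for $n\ge0$. The same argument applies to $E^u$ and $f^{-1}$.
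\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\mbox{}

\smallskip\noindent\emph{$(i)\Rightarrow(ii)$.}
Let $\vep_0$ be the constant of discreteness and $\vep=\vep_0/2$. If $h_1,h_2\in\cH_{f,g}$ and $|h_1|,|h_2|<\vep$, then $h_2^{-1}\circ h_1\in Z^0(f)$ and $|h_2^{-1}\circ h_1|<\vep_0$ by \eqref{eq:norm}. So $h_1=h_2$. Existence for $g$ near $f$ follows from Theorem~\ref{thm:stability}(b).

\smallskip\noindent\emph{$(ii)\Rightarrow(*)\Rightarrow(iv)$.}
These are Lemmas~\ref{le:key} and~\ref{le:anosov}.

\smallskip\noindent\emph{$(iv)\Rightarrow(i)$.}
This is Walters' observation \cite{Wa}. An Anosov diffeomorphism is expansive \cite{Shub}: there is $\vep_0>0$ such that $d_f(x,y)<\vep_0$ implies $x=y$. If $h\in Z^0(f)$, then $d_f(x,h(x))\le|h|$ for all $x$. So $|h|<\vep_0$ forces $h=\id$.

\smallskip\noindent\emph{$(iii)\Leftrightarrow(*)$.}
Every $x\in M$ lies in $W^u(\Lambda)\cap W^s(\Lambda')$ for some basic pieces $\Lambda\succ\Lambda'$. For any such $x$, Theorem~\ref{thm:axiomA}(b,c) and strong transversality give
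\[
\dim(E^s_x\cap E^u_x)=\dim E^s_x+\dim E^u_x-m=u(\Lambda)-u(\Lambda').
\]
Thus \eqref{eq:star} says that $u(\Lambda)=u(\Lambda')$ whenever $\Lambda\succ\Lambda'$. This is (iii), because every such pair is contained in a maximal chain. \qed

\begin{remark}
When $f$ is not Anosov, Theorem~\ref{thm:B} gives $c_n\in Z^0(f)\setminus\{\id\}$ with $|c_n|\to0$. Any $h\in\cH_{f,g}$ is the limit of the conjugacies $h\circ c_n\neq h$, so local uniqueness fails at every conjugacy of every $g\in\cC_f$. Unlike the construction in \cite{RV}, which goes through an explicit one-parameter family, our argument does not describe the maps $c_n$.
\end{remark}

\section{Some examples}\label{sec:examples}

The first two examples are taken from \cite{RV}. We use them to illustrate the classes $[x]$ and condition \eqref{eq:star}.

\begin{example}
Let $f$ be the north--south map of $\mathbb S^1$, with source $N$ and sink $S$. The set $\mathbb S^1\setminus\{N,S\}$ is a single class, and $E^s_x=E^u_x=T_x\mathbb S^1$ at each of its points. So $f$ is not sensitive and $Z^0(f)$ is not discrete.
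\end{example}

\begin{example}
Let $F$ be the product of the north--south map with a hyperbolic automorphism of $\mathbb T^2$. It is structurally stable, with basic pieces $\{N\}\times\mathbb T^2$ and $\{S\}\times\mathbb T^2$. Each class lies in countably many circles $\mathbb S^1\times\{z\}$, and by Remark~\ref{rmk:invariant} the map $F$ is expansive on a dense invariant set. At wandering points the direction of $\mathbb S^1$ lies in $E^s\cap E^u$, so $Z^0(F)$ is not discrete.
\end{example}

The last example shows that Theorem~\ref{thm:B}, in contrast with Theorem~\ref{thm:A}, does not extend to all Axiom~A diffeomorphisms.

\begin{example}
Franks and Robinson \cite{FR} constructed a quasi-Anosov diffeomorphism that is not Anosov. It is Axiom~A and expansive \cite{Ma75}, so its $C^0$-centralizer is discrete. It satisfies \eqref{eq:star}, but $E^s_x+E^u_x\ne T_xM$ at some points.
\end{example}

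\end{document}
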